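\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{problem}{Problem}

\newcommand{\sym}[1]{\mathcal{S}_{#1}}
\newcommand{\alt}[1]{\mathcal{A}_{#1}}
\newcommand{\agl}{\mathrm{AGL}}
\newcommand{\agaml}{\mathrm{A}\Gamma\mathrm{L}}
\newcommand{\pgaml}{\mathrm{P}\Gamma\mathrm{L}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}

\begin{document}

\title[Equality in the Livingstone--Wagner Theorem]{The Classification of Groups of Large Degree with Equality in the Livingstone--Wagner Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a permutation group of degree $n$, and let $f_k(G)$ be the number of its orbits on $k$-element sets. Livingstone and Wagner proved in 1965 that $f_{k-1}(G)\le f_k(G)$ for $k\le n/2$. The problem of deciding when equality holds goes back to work of Cameron in the 1970s.

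We first solve this problem for primitive groups of sufficiently large degree: equality holds if and only if $G$ is $k$-homogeneous, or $k=5$ and $G=\agl(d,2)$ (Theorem \ref{prim}). We then solve it for arbitrary groups of sufficiently large degree when $4\le k\le(n-5)/2$. In this range there are exactly four families (Theorem \ref{all}).

The proofs compare the action of the symmetric group on subsets with its actions on partitions. They use the Classification of Finite Simple Groups. Some open problems are collected at the end.
\end{abstract}

\maketitle

{\em Key words and phrases:} Permutation groups, orbits on subsets, primitive groups, partitions\\
{\em 2020 Mathematics Subject Classification:} 20B15, 20B20, 20B35, 20C30, 05E18.

\section{Introduction}

Our general references for permutation groups are \cite{cam,dixon}. Let $G\le\sym{n}$ act on $\Omega=\{1,\ldots,n\}$, and write $f_k(G)$ for the number of orbits of $G$ on the $k$-subsets of $\Omega$. Thus $G$ is \emph{$k$-homogeneous} when $f_k(G)=1$. The theorem of Livingstone and Wagner \cite{lw} states that
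\[
f_{k-1}(G)\le f_k(G)\qquad\text{for }1\le k\le n/2.
\]
This paper is about the groups for which the two sides are equal.

The question was taken up by Cameron \cite{c76,c81}, for both finite and infinite groups, and later by Cameron and Thomas \cite{ct}. Cameron, Neumann and Saxl \cite{cns} treated finite groups with $k=3$. Bundy and Hart \cite{bh} returned to finite groups for general $k$; they studied wreath products and collected the known primitive examples. For the full wreath product $\sym{a}\wr\sym{b}$ the question concerns Gaussian coefficients, whose strict unimodality was settled by Pak and Panova \cite{pp}. As far as we know, there has been no classification for general $k$, even for primitive groups of large degree.

Equality certainly holds when $G$ is $k$-homogeneous. It also holds for $k=5$ and $G=\agl(d,2)$ with $d\ge4$. Indeed this group has two orbits on $4$-sets and two on $5$-sets, according to whether or not the set contains an affine plane. We show first that only finitely many other primitive groups give equality.

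\begin{thm}\label{prim}
There is a constant $n_0$ with the following property. Let $G$ be a primitive group of degree $n\ge n_0$, and let $1\le k\le n/2$. Then $f_{k-1}(G)=f_k(G)$ if and only if one of the following holds:
\begin{enumerate}
\item $G$ is $k$-homogeneous;
\item $k=5$, $n=2^d$ and $G=\agl(d,2)$.
\end{enumerate}
\end{thm}

The constant does not depend on $k$. Some bound on the degree is needed, since $f_6(M_{24})=f_7(M_{24})=2$. We have not computed a value for $n_0$, and our proof would give a very large one.

The second theorem assumes neither primitivity nor transitivity.

\begin{thm}\label{all}
There is a constant $n_1$ with the following property. Let $G$ be any permutation group of degree $n\ge n_1$, and let $4\le k\le (n-5)/2$. Then $f_{k-1}(G)=f_k(G)$ if and only if one of the following holds:
\begin{enumerate}
\item\label{a1} $G$ has an orbit $O$ with $|O|>n-k$, and contains the alternating group on $O$ (fixing all the other points);
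\item\label{a2} $k=5$, $n=2^d$ and $G=\agl(d,2)$;
\item\label{a3} $k$ is odd, $n=2m$, $G$ is transitive, and $\alt{m}\times\alt{m}\le G\le\sym{m}\wr\sym{2}$;
\item\label{a4} $k$ is odd, $n=2m$, $G$ is transitive, and $G$ has a system of $m$ blocks of size $2$ on which it induces $\alt{m}$ or $\sym{m}$.
\end{enumerate}
\end{thm}

Neither end of the range of $k$ can be extended. For $k=3$ every $3$-homogeneous group gives equality. For $k=(n-4)/2$ so does $\sym{3}\wr\sym{m}$ with $m\equiv2\pmod4$. For $k=n/2$ no short list is possible, because $H\times\sym{k-1}$ gives equality for every transitive group $H$ of degree $k+1$. The last two examples are explained in Subsection \ref{sharp}.

The proofs have a parallel in an argument from the classification of partition homogeneous groups by Andr\'e, Ara\'ujo and Cameron \cite[Sections 3 and 4.2]{aac}, which has its roots in \cite{lw,ms}. The difference $f_k(G)-f_{k-1}(G)$ is the number of trivial constituents in the restriction to $G$ of an irreducible character $\chi_k$ of $\sym{n}$. In \cite{aac} the character $\chi_2$ is found inside the action of $\sym{n}$ on partitions, and the behaviour of $G$ on partitions then shows that $f_2(G)=f_1(G)$.

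We make a similar comparison for every $\chi_k$, and use it to produce trivial constituents where \cite{aac} excludes them. The partitions that matter most have $k$ parts of size $2$ and one large part. Such partitions can be placed side by side, and this lets us pass from $k$ to $k+2$ or $k+4$ until $k$ reaches a fixed fraction of $n$. For primitive groups, what remains is to check a few values $k\le9$ and to make a counting argument for large $k$. The other groups preserve a partition, and are reduced to the primitive case.

The paper is arranged as follows. Section \ref{known} lists the results on primitive groups that we quote. Section \ref{prelim} contains the comparison between sets and partitions. In Section \ref{adding} we prove the result that allows $k$ to be increased. Theorem \ref{prim} is proved in Section \ref{primsec} and Theorem \ref{all} in Section \ref{allsec}. Section \ref{prob} contains problems.

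\section{Primitivity and homogeneity}\label{known}

Throughout the paper, ``$n$ is large'' means that $n$ exceeds a suitable absolute constant. Let $G$ be a primitive group of large degree $n$ which does not contain $\alt{n}$. We need three facts about $G$. The second and third depend on the Classification of Finite Simple Groups.

\begin{itemize}
\item[(F1)] Every non-identity element of $G$ moves at least $(\sqrt n-1)/2$ points (Babai \cite{babai}; see also \cite[Chapter 5]{dixon}, which includes the $2$-transitive case).

\item[(F2)] Either $|G|<n^{1+\log_2n}$, or $(\alt{m})^b\le G\le\sym{m}\wr\sym{b}$ in the product action on $b$-tuples of $a$-subsets of an $m$-set, where $1\le a\le m/2$ and $n=\binom ma^b$ (Mar\'oti \cite{maroti}).

\item[(F3)] If $G$ is $2$-homogeneous, then one of the following holds (see \cite{kantor} and the lists of $2$-transitive groups in \cite{cam,dixon}):
\begin{itemize}
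\item[(a)] $G\le\agaml(1,q)$ with $n=q$; or $G\le\pgaml(2,q)$ with $n=q+1$; or $G$ has socle $\mathrm{PSU}(3,q)$, $\mathrm{Sz}(q)$ or ${}^2G_2(q)$, with $n=q^3+1$, $q^2+1$ or $q^3+1$ respectively;
\item[(b)] $G\le\agaml(d,q)$ with $d\ge2$ and $q\ge3$, or $G\le\pgaml(d,q)$ with $d\ge3$, acting on the points of the affine or projective space;
\item[(c)] $G=2^{2d}{:}\Sp(2d,2)$ acting on $\F_2^{2d}$, or $G=\Sp(2d,2)$ acting on the quadratic forms of one type which polarise to the symplectic form;
\item[(d)] $G=\agl(d,2)$.
\end{itemize}
\end{itemize}

In case (a) the pointwise stabiliser of any three points has order $o(n)$. For the first two families its order is at most $\log_2q$. For the unitary groups the stabiliser of two points has order at most $2q^2\log_2q$, and for the Suzuki and Ree groups at most $q\log_2q$.

\section{Preliminaries}\label{prelim}

For $0\le k\le n/2$ put
\[
\delta_k(G)=f_k(G)-f_{k-1}(G),
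\]
where $f_{-1}(G)=0$. In this section we describe $\delta_k(G)$ in several ways, and then examine it for the stabilisers of partitions. The representation theory that we use can be found in \cite{fh,james}.

\subsection{Characters}

Let $\chi_k$ be the character of the Specht module $S^{(n-k,k)}$. The permutation character of $\sym{n}$ on $k$-sets is $\chi_0+\cdots+\chi_k$. So $\delta_k(G)$ is the dimension of the fixed space of $G$ in $S^{(n-k,k)}$, and therefore
\begin{equation}\label{mono}
G\le H\le \sym{n}\quad\Longrightarrow\quad\delta_k(G)\ge\delta_k(H).
\end{equation}

Following Stanley \cite{stanley}, we can treat all $k$ together. The space $(\C^2)^{\otimes n}$ has a basis indexed by the subsets of $\Omega$, and carries commuting actions of $\sym{n}$ and $\mathrm{SL}_2(\C)$. Let $W(G)$ be the fixed space of $G$, and let $V_r$ be the irreducible $\mathrm{SL}_2(\C)$-module of dimension $r+1$. Schur--Weyl duality gives
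\begin{equation}\label{W}
W(G)\cong\bigoplus_{0\le k\le n/2}V_{n-2k}^{\oplus\delta_k(G)}.
\end{equation}
By the Clebsch--Gordan rule, $V_r$ occurs in $V_s\otimes V_t$ if and only if $r+s+t$ is even and each of $r,s,t$ is at most the sum of the other two.

\subsection{Pairings}

For a finite set $X$, let $A(X)$ be the graded commutative $\C$-algebra with generators $x_\omega$ $(\omega\in X)$ and relations $x_\omega^2=0$. This is the set algebra of \cite{c81}. We regard its component $A_k(X)$ of degree $k$ as the space of functions on the $k$-subsets of $X$. For $u\in A_m(X)$ and $v\in A_l(X)$ the product is then
\[
(uv)(Z)=\sum_{Y\subseteq Z,\ |Y|=m}u(Y)\,v(Z\setminus Y).
\]
Restriction to a subset of $X$ is an algebra homomorphism.

A \emph{$k$-pairing} is a set $P=\{(a_1,b_1),\ldots,(a_k,b_k)\}$ of ordered pairs formed from $2k$ distinct points of $\Omega$. In other words, it is a partition of $\Omega$ into $k$ ordered pairs and a remainder. A \emph{section} of $P$ is a $k$-set containing one point from each pair. For $u\in A_k(\Omega)$ put
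\[
u[P]=\sum_{T\text{ a section of }P}(-1)^{|T\cap\{b_1,\ldots,b_k\}|}\,u(T).
\]

If $M$ is a pairing of any size, then its $k$-subsets are $k$-pairings. So $P\mapsto u[P]$ defines an element $u^M$ of $A_k(M)$. Splitting a section of $P$ into two sets is the same as splitting $P$ into two pairings and choosing a section of each, and the signs multiply. Hence
\begin{equation}\label{prod}
(uv)^M=u^Mv^M.
\end{equation}

\begin{lem}\label{pairing}
Let $1\le k\le n/2$. Then $\delta_k(G)>0$ if and only if $u[P]\ne0$ for some $G$-invariant $u\in A_k(\Omega)$ and some $k$-pairing $P$.
\end{lem}

\begin{proof}
The number $u[P]$ is the standard inner product of $u$ with $\prod_i(x_{a_i}-x_{b_i})$. These products are the polytabloids of shape $(n-k,k)$, so they span the Specht module inside $A_k(\Omega)$. Orthogonal projection onto this module commutes with $G$. Thus the module contains a non-zero invariant if and only if some invariant $u$ is not orthogonal to it.
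\end{proof}

The following consequence will deal with most of the $2$-homogeneous groups.

\begin{cor}\label{sparse}
Let $\mathcal B$ be a non-empty $G$-invariant family of $k$-sets, such that each $(k-1)$-set lies in at most $\mu$ members of $\mathcal B$. If $n>2^k\mu+2k$, then $\delta_k(G)>0$.
\end{cor}

\begin{proof}
Take $\{a_1,\ldots,a_k\}\in\mathcal B$ and choose $b_1,\ldots,b_k$ in turn. We require that $b_i$ is a new point, and that $\mathcal B$ contains none of the sets
\[
\{c_1,\ldots,c_{i-1},b_i,a_{i+1},\ldots,a_k\},\qquad c_j\in\{a_j,b_j\}.
\]
This excludes at most $2^{i-1}\mu+2k$ points, so the choice is possible. The resulting pairing $P$ has exactly one section in $\mathcal B$, and the characteristic function $u$ of $\mathcal B$ has $u[P]=1$.
\end{proof}

\subsection{Stabilisers of partitions}

Let $S$ be the stabiliser in $\sym{n}$ of a partition, ordered or not. By Frobenius reciprocity, as in \cite[Section 3]{aac}, $\delta_k(S)$ is the multiplicity of $\chi_k$ in the action of $\sym{n}$ on the partitions of that type. By \eqref{mono}, this multiplicity is a lower bound for $\delta_k(G)$ whenever $G$ preserves such a partition.

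\begin{lem}\label{young}
If $1\le k\le n/2$ and $\delta_k(G)=0$, then $G$ has an orbit of length greater than $n-k$.
\end{lem}

\begin{proof}
Let $\lambda=(\lambda_1,\lambda_2,\ldots)$ list the orbit lengths in non-increasing order. If $\lambda_1\le n-k$, then $(n-k,k)$ dominates $\lambda$. By Young's rule, $\chi_k$ then occurs in the action on ordered partitions of type $\lambda$, and so $\delta_k(G)>0$.
\end{proof}

For uniform partitions the facts that we need are known (compare \cite{bh,pp}). We put them in the following form.

\begin{lem}\label{wreath}
Let $n=ab$ be large, with $c=\min(a,b)\ge2$. Let $S=\sym{a}\wr\sym{b}$ in its imprimitive action, and let $2\le k\le n/2$.
\begin{enumerate}
\item If $c=2$, then $\delta_k(S)=0$ if and only if $k$ is odd.
\item If $c\ge3$ and $\delta_k(S)=0$, then $n-2k\le4$ and $\delta_{k-1}(S)>0$.
\end{enumerate}
\end{lem}

\begin{proof}
The number $f_k(S)$ counts the partitions of the integer $k$ which fit in an $a\times b$ rectangle. For $c=2$ it equals $\lfloor k/2\rfloor+1$, which gives (1). Pak and Panova \cite{pp} proved that, for all but finitely many pairs $a,b\ge5$, these numbers increase strictly on $1\le k\le ab/2$. So we may assume that $c$ is $3$ or $4$. Put $m=n/c$ and $r=n-2k$.

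By the Cayley--Sylvester formula, $\delta_k(S)$ is the dimension of the space of covariants of degree $m$ and order $r$ of the binary form of degree $c$. (For this formula, and for the covariants used below, see \cite[Chapter 3]{springer}.) We call $k$ the weight of such a covariant. A product of non-zero covariants is non-zero, and degrees and weights add. The form itself has degree $1$ and weight $0$. So $\delta_k(S)>0$ provided that there is a non-zero covariant of weight $k$ and degree at most $m$.

The cubic has covariants with (degree, weight) equal to $(2,2)$, $(3,3)$ and $(4,6)$. Write $k=6i+t$ with $i\ge0$ and $t\in\{0,2,3,4,5,7\}$. We obtain weight $k$ in degree $4i+t=(2k+t)/3$, which is at most $m$ when $t\le r$. Since $t\equiv r\pmod3$, this fails only for
\[
(t,r)=(3,0),\ (4,1),\ (7,1),\ (5,2),\ (7,4).
\]
In these cases $r\le4$. The corresponding pairs for $k-1$ are $(2,2)$, $(3,3)$, $(0,3)$, $(4,4)$ and $(0,6)$, so $\delta_{k-1}(S)>0$.

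The quartic has covariants with (degree, weight) equal to $(2,2)$, $(3,3)$, $(2,4)$ and $(3,6)$. We obtain the weights $2$, $3$ and $5$ in degree at most $5$, every even weight $k\ge4$ in degree $k/2$, and every odd weight $k\ge7$ in degree $(k+3)/2$. This leaves only $k=2m-1$. In that case $r=2$ and $k-1$ is even.
\end{proof}

\section{Increasing the size of the sets}\label{adding}

This section is devoted to the following result, which holds for all transitive groups.

\begin{thm}\label{step}
Let $G$ be transitive of degree $n$, let $1\le l\le4$, and let $1\le m\le n/7000$. If $\delta_m(G)>0$ and $\delta_l(G)>0$, then $\delta_{m+l}(G)>0$.
\end{thm}

In view of \eqref{prod}, we need a condition which ensures that a product in a set algebra is not zero. Pouzet \cite{pouzet} proved that if $uv=0$, with $u$ and $v$ homogeneous and non-zero, then the sets on which $u$ or $v$ does not vanish have a transversal of size bounded in terms of the two degrees. His bound comes from Ramsey's theorem and is far too large for our purpose. We need one which is linear in the degree of $u$. The first step below, in which we differentiate and then multiply, is a familiar device from differential algebra.

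Define $c_0=0$ and $c_l=lc_{l-1}+l+1$. Thus $c_1,c_2,c_3,c_4$ are $2,7,25,105$.

\begin{lem}\label{zero}
Let $m\ge0$ and $l\ge1$. Suppose that $u\in A_m(X)$ and $v\in A_l(X)$ satisfy $u\ne0$ and $uv=0$. If $\mathcal E$ is a family of pairwise disjoint $l$-sets with $v(E)\ne0$ for all $E\in\mathcal E$, then $|\mathcal E|\le c_lm$.
\end{lem}

\begin{proof}
We use induction on $l$. Choose $S=\{s_1,\ldots,s_m\}$ with $u(S)\ne0$. For $0\le i\le m$ put $X_i=X\setminus\{s_1,\ldots,s_i\}$, and define $u_i\in A_{m-i}(X_i)$ by $u_i(Z)=u(Z\cup\{s_1,\ldots,s_i\})$.

We claim that $u_iv^{i+1}=0$ on $X_i$. For $i=0$ this is the hypothesis. Suppose that it holds for $i-1$. On $X_{i-1}$ write $u_{i-1}=\alpha+x_{s_i}u_i$ and $v=\beta+x_{s_i}\gamma$, with $\alpha,\beta,\gamma\in A(X_i)$. The equation $u_{i-1}v^i=0$ says that
\[
\alpha\beta^i=0\qquad\text{and}\qquad u_i\beta^i+i\alpha\beta^{i-1}\gamma=0.
\]
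Multiplying the second equation by $\beta$ gives $u_i\beta^{i+1}=0$, as claimed.

Since $u_m$ is a non-zero constant, $v^{m+1}=0$ on $X\setminus S$. So there is $j$ with $0\le j\le m$ such that $v^j\ne0$ and $v^{j+1}=0$ on $X\setminus S$. Choose a set $T\subseteq X\setminus S$ of size $lj$ with $v^j(T)\ne0$. Let $E_1,\ldots,E_t$ be the members of $\mathcal E$ disjoint from $S\cup T$. Then
\[
|\mathcal E|\le m+lm+t.
\]

Pick $y_i\in E_i$ for each $i$, and put $Y=X\setminus(S\cup\{y_1,\ldots,y_t\})$. As $T\subseteq Y$, we have $v^j\ne0$ on $Y$. Define $v_i\in A_{l-1}(Y)$ by $v_i(Z)=v(Z\cup\{y_i\})$. Restrict the equation $v^{j+1}=0$ to $Y\cup\{y_i\}$ and take the coefficient of $x_{y_i}$. This gives
\[
(j+1)\,v^jv_i=0\quad\text{on }Y.
\]

If $l=1$, each $v_i$ is a non-zero constant, so $t=0$ and we are done. Let $l>1$. Since $v_i(E_i\setminus\{y_i\})\ne0$ and $\C$ is infinite, some linear combination $w$ of the $v_i$ is non-zero on all of the disjoint sets $E_i\setminus\{y_i\}$. Also $v^jw=0$ on $Y$. By induction $t\le c_{l-1}lj\le c_{l-1}lm$. Hence $|\mathcal E|\le(1+l+lc_{l-1})m=c_lm$.
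\end{proof}

\begin{proof}[Proof of Theorem \ref{step}]
By Lemma \ref{pairing} there are invariants $u\in A_m(\Omega)$ and $v\in A_l(\Omega)$, and pairings $P$ and $Q$, with $u[P]\ne0$ and $v[Q]\ne0$. Note that $v[Qg]=v[Q]$ for all $g\in G$.

We choose $105m+1$ images of $Q$ under $G$ one at a time, each having no point in common with $P$ or with the earlier images. Before each choice at most $2m+8\cdot105m=842m$ points are in use. As $G$ is transitive, a random image of $Q$ contains one of these points with probability at most $8\cdot842m/n<1$. So the choice can always be made.

Let $M$ be the union of $P$ and the chosen images. Then $u^M\ne0$, and $v^M$ is non-zero on more than $c_lm$ pairwise disjoint $l$-subsets of $M$. By Lemma \ref{zero} and \eqref{prod}, $(uv)^M=u^Mv^M\ne0$. Since $uv$ is $G$-invariant, Lemma \ref{pairing} gives $\delta_{m+l}(G)>0$.
\end{proof}

\section{Primitive groups}\label{primsec}

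Here we prove Theorem \ref{prim}. In the next three subsections, $G$ is a primitive group of large degree $n$ which does not contain $\alt{n}$.

\subsection{Groups which are not $2$-homogeneous}

The next lemma belongs to the case studied in \cite{cns}. We include a direct proof.

\begin{lem}\label{three}
If $G$ is not $2$-homogeneous, then $\delta_2(G)>0$ and $\delta_3(G)>0$.
\end{lem}

\begin{proof}
The first assertion is clear. For the second, choose a non-null $G$-invariant graph $\Gamma$ of valency $t\le(n-1)/2$, with adjacency matrix $(s_{xy})$. It is connected, since $G$ is primitive. Consider the invariant function
\[
u(\{x,z,w\})=s_{xz}s_{xw}+s_{xz}s_{zw}+s_{xw}s_{zw}.
\]
Suppose that $\delta_3(G)=0$. Multiplication by $e=\sum_\omega x_\omega$ is injective on $A_2(\Omega)$, being the raising operator for the action of $\mathrm{SL}_2(\C)$. Comparing the dimensions of the spaces of invariants, we see that $u=eh$ for some $h\in A_2(\Omega)$.

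Fix distinct points $x,y$, and put $\alpha(z)=h(\{x,z\})-h(\{y,z\})$ for $z\ne x,y$. For distinct $z,w$ outside $\{x,y\}$ we have
\begin{equation}\label{diff}
u(\{x,z,w\})-u(\{y,z,w\})=\alpha(z)+\alpha(w).
\end{equation}
Among the points other than $x$ and $y$, let $C$ consist of those adjacent to both or to neither, and let $N$ consist of those adjacent to $x$ but not to $y$. As $\Gamma$ is regular, $|C|=n-2-2|N|$.

Assume that $|C|\ge3$. The left side of \eqref{diff} vanishes for $z,w\in C$, so $\alpha=0$ on $C$. Then \eqref{diff} gives
\begin{equation}\label{alpha}
\alpha(z)=s_{xw}+s_{zw}\qquad(z\in N,\ w\in C),
\end{equation}
so $\alpha$ takes integer values on $N$. For distinct $z,w\in N$ it gives $\alpha(z)+\alpha(w)=1+2s_{zw}$, which is odd. Therefore $|N|\le2$.

It follows that any two rows of the adjacency matrix differ in at most $6$ places (if $|C|\ge3$) or in at least $n-4$ places (if $|C|\le2$). For $n>16$ the first alternative defines a $G$-invariant equivalence relation. Any three rows have pairwise distances summing to at most $2n<3(n-4)$, so two of them are equivalent. By primitivity all rows are equivalent. Thus $|C|\ge3$ and $|N|\le2$ for all $x\ne y$.

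Summing $|N|$ over $y$ gives $t(n-1-t)\le2(n-1)$, and so $t\le2$. Hence $\Gamma$ is a cycle, say $0,1,\ldots,n-1$. Take $x=0$, $y=8$ and $z=1$. In \eqref{alpha}, the choice $w=2$ gives $\alpha(1)=1$, while $w=3$ gives $\alpha(1)=0$. This is a contradiction.
\end{proof}

\subsection{The $2$-homogeneous groups}

\begin{lem}\label{twohom}
Let $G$ be $2$-homogeneous. If $G=\agl(d,2)$, then $\delta_k(G)>0$ for $k=4,6,7,9$. Otherwise $\delta_k(G)>0$ for $k=4,5,6,7$.
\end{lem}

\begin{proof}
We go through the cases of (F3). In all but case (c) we exhibit a family $\mathcal B$ as in Corollary \ref{sparse} with $\mu=o(n)$.

\textbf{Case (a).} Let $\mathcal B$ be the orbit of any $k$-set $B$. If a $(k-1)$-set $Y$ lies in $Bg$, then $g^{-1}$ induces one of the $k!$ injections from $Y$ to $B$. So $\mu$ is at most $k!$ times the largest order of the pointwise stabiliser of three points, and this is $o(n)$.

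\textbf{Case (b).} If $q\ge7$, let $\mathcal B$ consist of the $k$-sets of collinear points. It is not empty, and $\mu\le q+1\le\sqrt n+1$.

If $q\le5$, then $d$ is large. Let $\mathcal B$ consist of the $k$-sets in which every point lies in the affine or projective span of the others. Then $\mu\le q^k$ is bounded. To obtain a member of $\mathcal B$, take $k-1$ independent points together with a combination of them in which no coefficient is zero. In the affine case the coefficients must also sum to $1$, and this can be arranged because $q\ge3$.

\textbf{Case (c).} Let $\beta$ be the symplectic form on $U=\F_2^{2d}$. If $\Omega$ consists of quadratic forms, fix one of them, $Q$. The forms of its type are the $Q+\beta(x,\cdot)$ with $Q(x)=0$, so we identify $\Omega$ with the set of zeros of $Q$. In the affine case $\Omega=U$, and we let $Q$ be any quadratic form polarising to $\beta$. In both cases $G$ acts by affine maps with symplectic linear part. Hence it preserves the function
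\[
\tau(x,y,z)=\beta(x,y)+\beta(y,z)+\beta(z,x)=\beta(x+z,y+z).
\]
Let $u$ be the characteristic function of the $k$-sets all of whose triples have $\tau=1$.

As $d$ is large, there are $2k$ mutually orthogonal hyperbolic pairs $(y_i,z_i)$ of $Q$-singular vectors. For $1\le i\le k$ put
\[
a_i=y_i+z_1+\cdots+z_{i-1},\qquad b_i=y_{k+i}.
\]
These are distinct zeros of $Q$, and so they form a $k$-pairing $P$. We have $\beta(a_i,a_j)=1$ for $i\ne j$, while each $b_i$ is orthogonal to all $2k$ points. Therefore a section $T$ has $u(T)=1$ if and only if it contains at most one of the $b_i$. So $u[P]=1-k\ne0$, and Lemma \ref{pairing} applies.

\textbf{Case (d).} Again let $\mathcal B$ consist of the $k$-sets in which every point lies in the affine span of the others, so that $\mu\le2^k$. For $k=4$ it contains the planes. For $k=6,7$ it contains the $k$-subsets of a $3$-dimensional subspace, since any five points of that subspace span it. For $k=9$ it contains every $9$-subset of a $4$-dimensional subspace which includes none of the $30$ hyperplanes of that subspace. Such subsets exist because $30\cdot8<\binom{16}9$.
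\end{proof}

\subsection{Large sets}

For large $k$ we count fixed sets, in the manner of Cameron, Neumann and Saxl \cite{cns2}.

\begin{lem}\label{large}
If $n/7000<k\le n/2$, then $\delta_k(G)>0$.
\end{lem}

\begin{proof}
Put $p=(k-1)/n$, so that $1/8000\le p\le1/2$, and put $\varepsilon=1/16000$. Let $s(g)$ be the number of points moved by $g$. Form a random subset of $\Omega$ by including each point independently with probability $p$. It is fixed by $g$ with probability
\[
\prod_{C}\bigl(p^{|C|}+(1-p)^{|C|}\bigr)\le\bigl(p^2+(1-p)^2\bigr)^{s(g)/2}\le\exp(-\varepsilon s(g)),
\]
where $C$ runs over the non-trivial cycles of $g$. The most likely size of the subset is $k-1$, so this size has probability at least $1/(n+1)$. Hence $g$ fixes a proportion at most $(n+1)\exp(-\varepsilon s(g))$ of the $(k-1)$-sets.

Since $\binom nk-\binom n{k-1}\ge\frac2n\binom n{k-1}$, the orbit-counting lemma gives
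\[
|G|\,\delta_k(G)\ge\binom n{k-1}\Bigl(\frac2n-(n+1)Z\Bigr),
\qquad\text{where } Z=\sum_{1\ne g\in G}\exp(-\varepsilon s(g)).
\]
It is enough to show that $Z=o(n^{-2})$.

By (F1), this holds if $\log|G|=o(\sqrt n)$. That covers the first alternative of (F2). It also covers the second when $ab\ge3$, since then $m=O(n^{1/3})$ and $b\le\log_2n$, so that $\log|G|=O(n^{1/3}\log^2n)$. As $G$ does not contain $\alt{n}$, we are left with $ab=2$.

Suppose that $G\le\sym{m}$ acts on $2$-sets. At most $m^i$ elements move exactly $i$ of the $m$ letters, and each of them has $s(g)\ge i(m-2)/2$. So
\[
Z\le\sum_{i\ge2}\bigl(m\exp(-\varepsilon(m-2)/2)\bigr)^i=o(n^{-2}).
\]

Finally suppose that $G\le\sym{m}\wr\sym{2}$ and $n=m^2$. At most $(2m)^i$ elements of the base group move exactly $i$ of the $2m$ letters, and each of them has $s(g)\ge im/2$. An element outside the base group fixes at most $m$ points. So
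\[
Z\le\sum_{i\ge2}\bigl(2m\exp(-\varepsilon m/2)\bigr)^i+(m!)^2\exp\bigl(-\varepsilon(m^2-m)\bigr)=o(n^{-2}).\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{prim}}

We saw in the introduction that the listed groups give equality. A group containing $\alt{n}$ is $k$-homogeneous for every $k$. So for the converse let $G$ be primitive of large degree, and not containing $\alt{n}$.

If $G$ is not $2$-homogeneous, start from Lemma \ref{three} and apply Theorem \ref{step} repeatedly with $l=2$. This gives $\delta_k(G)>0$ for $2\le k\le n/7000$.

If $G$ is $2$-homogeneous, start from Lemma \ref{twohom} and apply Theorem \ref{step} repeatedly with $l=4$. This gives $\delta_k(G)>0$ for $4\le k\le n/7000$, unless $k=5$ and $G=\agl(d,2)$. For $k\le3$ we have $f_{k-1}(G)=1$, so equality means that $G$ is $k$-homogeneous.

In both cases $G$ is $1$-homogeneous, and Lemma \ref{large} covers all $k>n/7000$. \qed

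\medskip

Combining what we have just proved with Lemma \ref{wreath} and \eqref{mono}, we obtain a statement about all transitive groups.

\begin{cor}\label{isolated}
Let $H$ be a transitive group of large degree $m$ which does not contain $\alt{m}$. Then $\delta_4(H)>0$ and $\delta_6(H)>0$. Moreover, if $4\le j\le m/2$, then at least one of $\delta_{j-1}(H)$ and $\delta_j(H)$ is positive.
\end{cor}

\section{The classification for arbitrary groups}\label{allsec}

We now prove Theorem \ref{all}. In Subsections \ref{intr} and \ref{impr}, $n$ is large and $4\le k\le(n-5)/2$. We put $r=n-2k$, so that $r\ge5$. By \eqref{W}, equality holds precisely when $V_r$ does not occur in $W(G)$.

For primitive groups the theorem was established in Section \ref{primsec}: equality holds exactly when $G\ge\alt{n}$, which falls under (\ref{a1}), or when (\ref{a2}) holds.

\subsection{Intransitive groups}\label{intr}

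Suppose that $G$ is intransitive and $\delta_k(G)=0$. By Lemma \ref{young} it has an orbit $O$ of length $n-s$, with $1\le s<k$. Let $H$ be the group induced on $O$. Its degree is large, since it exceeds $n/2$. As $G\le H\times\sym{s}$, the module $W(G)$ contains $W(H)\otimes V_s$.

Assume that $H$ does not contain the alternating group, and put $j=k-s+\min(r,s)$. Then $j=k$ if $s\le r$, and $j>r$ otherwise. So $j\ge4$. Also $|O|-2j=|r-s|\ge0$. By Corollary \ref{isolated}, $W(H)$ contains $V_t$ for $t=|r-s|$ or for $t=|r-s|+2$. In both cases $|r-s|\le t\le r+s$. Hence $V_r$ occurs in $V_t\otimes V_s$, a contradiction.

So $H$ contains the alternating group on $O$. The pointwise stabiliser in $G$ of $\Omega\setminus O$ has order at least $(n-s)!/(2\cdot s!)>1$, and it acts faithfully on $O$ as a normal subgroup of $H$. It therefore contains the alternating group on $O$, and (\ref{a1}) holds.

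Conversely, suppose that (\ref{a1}) holds. Two sets of the same size lie in one orbit if and only if their intersections with $\Omega\setminus O$ do. Since $|\Omega\setminus O|\le k-1$ and $|O|\ge k$, both $f_{k-1}(G)$ and $f_k(G)$ equal the number of orbits of $G$ on all subsets of $\Omega\setminus O$.

\subsection{Imprimitive groups}\label{impr}

Suppose that $G$ is transitive and imprimitive, and that $\delta_k(G)=0$. By Lemma \ref{wreath} and \eqref{mono}, $k$ is odd, $n=2m$, and $G$ has either $m$ blocks of size $2$ or two blocks of size $m$. Note that now $4\le k\le m-3$.

\smallskip
\textbf{Blocks of size $2$.} Let $H$ be the group induced on the set of blocks, so that $G\le\sym{2}\wr H$. A subset of $\Omega$ determines an ordered partition of the set of blocks into three parts, according to whether it meets a block in $0$, $1$ or $2$ points. Correspondingly, $W(\sym{2}\wr H)$ is the fixed space of $H$ in $V_2^{\otimes m}$.

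Assume that $H$ does not contain $\alt{m}$. By Corollary \ref{isolated}, $H$ fixes a non-zero vector of $S^{(m-4,4)}$. By Schur--Weyl duality, $W(G)$ then contains the module $L$ obtained from $V_2$ by the Schur functor of shape $(m-4,4)$. Weyl's character formula shows that the dimensions of the weight spaces of $L$, indexed by the size of the subsets, have generating function
\[
s_{(m-4,4)}(1,x,x^2)=\frac{x^4(1-x^5)(1-x^{m-7})(1-x^{m-2})}{(1-x)^2(1-x^2)}.
\]
The multiplicity of $V_{n-2k}$ in $L$ is the coefficient of $x^k$ in the product of this polynomial with $1-x$. Modulo $x^{m-2}$ that product is
\[
(x^4-x^{m-3})\,\frac{1+x+x^2+x^3+x^4}{1-x^2}.
\]
The power series of the fraction begins $1+x$, and all its later coefficients are at least $2$. So the coefficient of $x^k$ is positive for $4\le k\le m-3$. This contradicts $\delta_k(G)=0$. Hence $H\ge\alt{m}$, and (\ref{a4}) holds.

\smallskip
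\textbf{Two blocks.} Let $G^+$ be the stabiliser of a block and $H$ the group that it induces on this block. We may assume that $G\le H\wr\sym{2}$, so that $W(G)$ contains the symmetric square of $W(H)$.

Assume that $H$ does not contain $\alt{m}$. By Corollary \ref{isolated}, $W(H)$ contains $V_m\oplus V_{m-8}\oplus V_{m-12}$. So $W(G)$ contains both $V_m\otimes V_{m-8}$ and $V_{m-8}\otimes V_{m-12}$. Now $r$ is even and $6\le r\le2m-8$. The first tensor product contains $V_r$ if $r\ge8$, and the second contains $V_6$. This is a contradiction.

Thus $H\ge\alt{m}$. The derived group $D$ of $G^+$ is then a subdirect product of $\alt{m}\times\alt{m}$. If it is the whole product, (\ref{a3}) holds. Otherwise $D$ is the graph of an isomorphism between the two factors. As $m>6$, this isomorphism is induced by a bijection between the blocks. So the stabiliser in $D$ of a point fixes exactly one other point. The pairs obtained in this way form a system of blocks for $G$, because $D$ is normal in $G$. The group $D$ induces $\alt{m}$ on them, and so (\ref{a4}) holds.

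\smallskip
\textbf{The converse.} In case (\ref{a3}), the orbit of a $j$-set is determined by the unordered pair of sizes of its intersections with the blocks. So $f_j(G)=\lfloor j/2\rfloor+1$ for $j\le m$, and equality holds for odd $k$.

In case (\ref{a4}), let $K\le\F_2^m$ be the kernel of the action on the blocks. We shall use the fact that $\alt{m}$ is transitive on the ordered partitions into three or four parts of prescribed sizes, since one of the parts has at least two elements.

Suppose that $K$ contains a non-constant vector. Adding to it its image under a suitable $3$-cycle gives a vector of weight $2$. So $K$ contains all vectors of even weight. A $j$-set with $j<m$ misses some block, so its orbit is determined by the number of blocks that it contains. Again $f_j(G)=\lfloor j/2\rfloor+1$.

Otherwise $K$ is central of order at most $2$. Let $D$ be the derived group of the preimage of $\alt{m}$ in $G$. Then $D$ is $\alt{m}$ or its double cover. The stabiliser of a block in $D$ is accordingly $\alt{m-1}$ or its double cover. It is perfect, so it fixes both points of the block. A non-identity element of $K$ fixes no point, so $D\cong\alt{m}$. Moreover $D$ has two orbits, each meeting every block once, and $G$ interchanges them.

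Suppose that a set meets $i_1$ blocks only in the first orbit, meets $i_2$ blocks only in the second, and contains $i_3$ blocks. Its $D$-orbit is determined by $(i_1,i_2,i_3)$, and its $G$-orbit by this triple up to exchanging $i_1$ and $i_2$. So for $j\le m$ the number $f_j(G)$ counts the solutions of $i_1+i_2+2i_3=j$ with $i_1\ge i_2$. This is the coefficient of $x^j$ in $(1-x)^{-1}(1-x^2)^{-2}$. Hence $\delta_k(G)$ is the coefficient of $x^k$ in $(1-x^2)^{-2}$, which is zero for odd $k$.

This completes the proof of Theorem \ref{all}. \qed

\subsection{The central values of $k$}\label{sharp}

It remains to justify two examples from the introduction.

The covariants of the binary cubic are generated by four, with (degree, order) equal to $(1,3)$, $(2,2)$, $(3,3)$ and $(4,0)$ \cite{springer}. So a non-zero covariant of order $4$ has degree divisible by $4$. By the Cayley--Sylvester formula, $\delta_k(\sym{3}\wr\sym{m})=0$ when $m\equiv2\pmod4$ and $k=(3m-4)/2$.

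Now let $H$ be transitive of degree $k+1$, and let $G=H\times\sym{k-1}$, of degree $2k$. Then $\delta_k(G)$ is the multiplicity of $V_0$ in $W(H)\otimes V_{k-1}$. This is the multiplicity of $V_{k-1}$ in $W(H)$, which is $\delta_1(H)=0$.

\section{Problems}\label{prob}

Theorem \ref{prim} leaves finitely many primitive groups undetermined.

\begin{problem}
List all the primitive exceptions. Is Theorem \ref{prim} true with $n_0=25$?
\end{problem}

For the values of $k$ nearest to $n/2$, Lemma \ref{wreath} shows that a transitive imprimitive group of large degree can give equality only if it has at most four blocks, or blocks of size at most four.

\begin{problem}
Determine which of these groups give equality when $n-2k\le4$.
\end{problem}

Our results concern the characters of $\sym{n}$ whose diagrams have two rows. The actions on partitions involve the other characters as well.

\begin{problem}
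For $n$ large, classify the pairs $(G,\lambda)$, where $G\le\sym{n}$ is primitive and $\lambda$ is a partition of $n$ with largest part at least $n/2$, such that $G$ fixes no non-zero vector of the Specht module $S^\lambda$.
\end{problem}

Theorem \ref{step} is elementary, but Lemmas \ref{twohom} and \ref{large} are not.

\begin{problem}
Without using the Classification of Finite Simple Groups, show that a primitive group of large degree which is not $2$-homogeneous satisfies $f_{k-1}(G)<f_k(G)$ for all $2\le k\le n/2$. (Lemma \ref{three} and Theorem \ref{step} do this for $k\le n/7000$.)
\end{problem}

\end{document}
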